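# A short proof of the Wu–Zhang theorem on fixed subgroups of surface groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Wu–Zhang bounds for the rank of the subgroup fixed by a family of endomorphisms of a surface group. It assumes no earlier result on fixed subgroups, and uses neither train tracks nor the Nielsen–Thurston classification. The main step is to iterate an automorphism on an $\ell^2$-cocycle and take a weak limit. The argument also reproves the rank bounds of Bestvina–Handel and Bergman for free groups.

## 1. Introduction

Let $\Sigma$ be a closed connected surface, orientable or not, with $\chi(\Sigma)<0$. Put $G=\pi_1\Sigma$ and $n=\operatorname{rk}G=2-\chi(\Sigma)$. For a family $\mathcal B$ of endomorphisms, $\operatorname{Fix}\mathcal B$ is the subgroup of elements fixed by every member of $\mathcal B$.

**Theorem** (Wu–Zhang [WZ]). *Let $\mathcal B$ be a nonempty family of endomorphisms of $G$. Then:*

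1. *$\operatorname{rk}\operatorname{Fix}\mathcal B\le n$, with equality if and only if $\mathcal B=\{\mathrm{id}\}$;*
2. *$\operatorname{rk}\operatorname{Fix}\mathcal B\le n/2$ if some member of $\mathcal B$ is not surjective.*

### Previous work

For a finitely generated free group $F$, the bound $\operatorname{rk}\operatorname{Fix}\mathcal B\le\operatorname{rk}F$ was proved for one automorphism by Bestvina and Handel [BH], using relative train tracks. There are also proofs using $\mathbb R$-trees, such as [GLL]. Dicks and Ventura [DV] extended the bound to families of injective endomorphisms, and Bergman [Ber] to all families. Part (2) implies all these bounds, because the orientable surface group of genus $g$ retracts onto a free group of rank $g$.

For surface groups, the case of one endomorphism is due to Jiang, Wang and Zhang [JWZ]. The proof for families in [WZ] combines Nielsen–Thurston theory, [JWZ], [DV], [Ber], the Zieschang–Louder theorem on generating sets of surface groups, and Collins's theorem on Magnus subgroups.

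Stronger conclusions are now known. Zhang, Ventura and Wu [ZVW] showed that no subgroup containing $\operatorname{Fix}\mathcal B$ has smaller rank. Antolín and Jaikin-Zapirain [AJ] showed that $\operatorname{Fix}\mathcal B$ is *inert*, meaning that $\operatorname{rk}(K\cap\operatorname{Fix}\mathcal B)\le\operatorname{rk}K$ for every subgroup $K$. They did so by proving that retracts are inert, through their notion of $L^2$-independence (see also [J]). Both results rely on the earlier theorems for automorphisms.

### What is new

The contribution is the proof, which uses none of the theorems just listed. Its core is Proposition 6, which proves the Bestvina–Handel bound in a form that passes to arbitrary intersections by Lemma 4. To my knowledge these two arguments are new. Section 5 shows that a few more lines recover inertia.

The idea is as follows. To bound the rank of a free subgroup $H$ of a group $A$, it suffices to show that $\ell^2$-cocycles on $A$ take a dense set of values on a basis of $H$. When $A$ is free, an edge of its Cayley tree gives a cocycle whose values are as required at points of $H$, with errors elsewhere. When $H$ is a fixed subgroup, iterating the automorphism pushes the errors at nonperiodic points to infinity. A count modulo a prime deals with the periodic points.

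Besides basic facts on free groups and hyperbolic surfaces, we use two outside inputs:

- rank–nullity for von Neumann dimension, stated in Section 3;
- the classical fact that $G$ is residually free when $n\ge4$ [GB, BB].

## 2. Automorphisms of the surface group

We start with a standard dichotomy.

**Lemma 1.** *An endomorphism $\phi$ of $G$ is an automorphism, or has free image of rank at most $n/2$.*

*Proof.* The group $G$ is residually finite, hence Hopfian, so we may assume $F=\phi(G)\ne G$. A subgroup of finite index $d>1$ has rank $d(n-2)+2>n$. So $F$ has infinite index, and is therefore free. The space $H^1(F;\mathbb F_2)$ pulls back injectively to a subspace of $H^1(G;\mathbb F_2)\cong\mathbb F_2^n$ on which the cup product vanishes. The cup product form is nondegenerate, so $\operatorname{rk}F\le n/2$. ∎

Write $\Sigma=G\backslash\mathbb H^2$, a hyperbolic surface of area $2\pi(n-2)$. Following Nielsen [N], we work on the circle at infinity $S^1$. We need three standard facts.

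- Each $\phi\in\operatorname{Aut}G$ induces a homeomorphism $\hat\phi$ of $S^1$ with $\hat\phi(g\xi)=\phi(g)\hat\phi(\xi)$. It sends the attracting point of $g\neq1$ to that of $\phi(g)$.
- Any sequence of distinct elements of $G$ has a subsequence $(g_m)$ for which there are $\alpha,\omega\in S^1$ with $g_m\xi\to\omega$ for all $\xi\ne\alpha$.
- If $H\le G$ is not cyclic, its limit set $\Lambda_H$ is perfect, and is the closure of the set of attracting points of elements of $H$. Let $C_H$ be the interior of the convex hull of $\Lambda_H$. If $\Lambda_H\ne S^1$, then $H$ is free. For free $H$, the area of $H\backslash C_H$ is $2\pi(\operatorname{rk}H-1)$. This is Gauss–Bonnet in finite rank, and in infinite rank the area is infinite [Bea, §10.1].

**Proposition 2.** *If $\mathcal B\subseteq\operatorname{Aut}G$ has a nonidentity member, then $\operatorname{rk}\operatorname{Fix}\mathcal B\le n-1$.*

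*Proof.* We may assume that $H=\operatorname{Fix}\mathcal B$ is not cyclic. For $\phi\in\mathcal B$, the map $\hat\phi$ fixes $\Lambda=\Lambda_H$ pointwise. It therefore preserves each *gap* (component of $S^1\setminus\Lambda$) and is increasing on it. If $\hat\phi=\mathrm{id}$ then $\phi=\mathrm{id}$, so $\Lambda\ne S^1$.

We claim that for $g\notin H$, the set $g\Lambda$ lies in the closure of a single gap. Choose $\phi\in\mathcal B$ with $\phi(g)\ne g$ and put $g_m=\phi^m(g)$. Then
$$g_m\xi=\hat\phi^{\,m}(g\xi)\qquad(\xi\in\Lambda).$$
An isometry is determined by three boundary points, so $g_1\xi\ne g\xi$ for some $\xi\in\Lambda$. The points $g_m\xi$ then move strictly monotonically along a gap. Hence the $g_m$ are distinct, and we obtain $\alpha,\omega$ as above.

For every $\xi\in\Lambda\setminus\{\alpha\}$, a subsequence of $\hat\phi^{\,m}(g\xi)$ tends to $\omega$. So either $g\xi=\omega$, or $g\xi$ lies in a gap whose closure contains $\omega$. Since $\Lambda$ is perfect, distinct gaps have disjoint closures, and $\Lambda\setminus\{\alpha\}$ is dense in $\Lambda$. The claim follows.

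Thus $gC_H\cap C_H=\emptyset$ for all $g\notin H$, so $H\backslash C_H$ embeds in $\Sigma$. Comparing areas gives $\operatorname{rk}H-1\le n-2$. ∎

## 3. Cocycles

From now on, $\Gamma$ is either $G$ with $n\ge4$ or a finitely generated free group. Since $\Gamma$ is residually free, it is residually a finite $p$-group for every prime $p$.

Let $\Gamma$ act on $\ell^2=\ell^2(\Gamma)$ by $(a\cdot u)(g)=u(ga)$. Matrices over $\mathbb Z\Gamma$ then act as bounded operators that commute with left translations. Let $\delta_1$ be the indicator function of the identity, and let $e_i\in(\ell^2)^k$ have $\delta_1$ in position $i$ and zeros elsewhere.

A closed subspace $V\subseteq(\ell^2)^k$ invariant under left translations has *von Neumann dimension*
$$\dim V=\sum_i\langle\operatorname{pr}_Ve_i,e_i\rangle .$$
We have $\dim V+\dim V^\perp=k$, and $\dim V>0$ unless $V=0$. For a matrix $T$ over $\mathbb Z\Gamma$ with $k$ columns, rank–nullity holds [L2, Theorem 1.12]:
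$$\dim V=\dim(V\cap\ker T)+\dim\overline{TV}.$$

A *cocycle* on a subgroup $A\le\Gamma$ is a map $c$ from $A$ to a $\Gamma$-module such that $c(ab)=c(a)+a\cdot c(b)$. The module is $\ell^2$ unless stated otherwise. Expanding a word $a$ in generators $s_j$ of $A$ gives
$$c(a)=\sum_j\frac{\partial a}{\partial s_j}\cdot c(s_j),\tag{$*$}$$
where the *Fox derivatives* $\partial a/\partial s_j\in\mathbb Z\Gamma$ do not depend on $c$. The values $c(s_j)$ may be prescribed arbitrarily, provided that $(*)$ vanishes on the defining relators of $A$.

For finite $X\subseteq A$, define
$$W_A(X)=\overline{\{\,c|_X : c\text{ is a cocycle on }A\,\}}\subseteq(\ell^2)^X .$$
This space is invariant under left translations and under multiplication by the indicator function $\mathbf 1_A$, because both operations preserve cocycles on $A$. Enlarging $A$ can only shrink it.

**Definition.** For $H\le A\le\Gamma$, write $H\preceq A$ if $W_H(X)=W_A(X)$ for all finite $X\subseteq H$.

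This is a cocycle version of the $L^2$-independence of [AJ]. It has three immediate properties.

- **(a)** It is transitive. If $H\preceq A$ and $H\le A'\le A$, then $H\preceq A'$.
- **(b)** If $H$ is free with basis $Y$, then $H\preceq A$ if and only if $W_A(X)=(\ell^2)^X$ for all finite $X\subseteq Y$.
- **(c)** If $H$ is free and $H\preceq A$, then $\operatorname{rk}H\le\operatorname{rk}A$.

Property (b) follows from $(*)$ applied to $H$. For (c), suppose $A$ has $d$ generators and $X\subseteq Y$ is finite. By (b), formula $(*)$ gives a matrix $(\ell^2)^d\to(\ell^2)^X$ with dense image, so $|X|\le d$.

We now give two criteria for $\preceq$.

### The cut-off criterion

Let $F\le\Gamma$ be free. Call $U\subseteq F$ *almost invariant* if
$$c_U(a)=a\cdot\mathbf 1_U-\mathbf 1_U$$
has finite support for every $a\in F$. Then $c_U$ is a cocycle on $F$ whose values are supported in $F$. Almost invariance is preserved by finite intersections and by automorphisms of $F$.

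**Lemma 3.** *Every subgroup $H\le F$ has a basis $Y$ for which there are almost invariant sets $U_y\subseteq F$, $y\in Y$, satisfying*
$$\mathbf 1_H\,c_{U_y}(x)=\begin{cases}\delta_1&x=y,\\0&x\ne y,\end{cases}\qquad x,y\in Y.$$

*Proof.* Let $\mathcal T$ be the Cayley tree of $F$, and let $Y$ be the basis of $H$ given by a maximal subtree of $H\backslash\mathcal T$. The loop representing $y\in Y$ crosses one edge outside this subtree, exactly once, and no other basis loop crosses that edge. Let $e$ be its lift on the path from $1$ to $y$. Let $U_y$ be the set of vertices on the same side of $e$ as $y$.

The number $c_{U_y}(a)(g)$ is nonzero exactly when the path from $g$ to $ga$ crosses $e$. For each $a$, this happens for finitely many $g$. Since $H$ acts freely on edges, for $a\in Y$ and $g\in H$ it happens only when $a=y$ and $g=1$. The value there is $1$. ∎

**Lemma 4.**

1. *Let $H\le F\le\Gamma$ with $F$ free. If $\mathbf 1_HW_F(X)\subseteq W_F(X)$ for all finite $X\subseteq H$, then $H\preceq F$.*
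2. *If $(H_i)$ is a nonempty family of free subgroups with $H_i\preceq\Gamma$, then $\bigcap_iH_i\preceq\Gamma$.*

*Proof.* (1) Take $Y$ from Lemma 3 and a finite set $X\subseteq Y$. For each $y\in X$, the space $W_F(X)$ contains $\mathbf 1_Hc_{U_y}|_X=e_y$. The left translates of these vectors span a dense subspace of $(\ell^2)^X$. Apply (b).

(2) Put $H=\bigcap_i H_i$. Since $\Gamma$ is countable, we may assume that the family is a sequence $H_1,H_2,\dots$. For finite $X\subseteq H$, all the spaces $W_{H_i}(X)$ equal $W_\Gamma(X)$. This space is therefore invariant under every $\mathbf 1_{H_i}$. By dominated convergence, it is invariant under $\mathbf 1_H=\lim_m\mathbf 1_{H_1}\cdots\mathbf 1_{H_m}$. Now (1) gives $H\preceq H_1\preceq\Gamma$. ∎

### The scalar criterion

For a homomorphism $\varepsilon:\Gamma\to\{\pm1\}$, let $\mathbb Q_\varepsilon$ be $\mathbb Q$ with $\Gamma$ acting through $\varepsilon$. We extend $\varepsilon$ linearly to $\mathbb Z\Gamma$.

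Give $G$ its standard presentation, with relator $\prod[a_i,b_i]$ or $\prod a_i^2$. Under $\varepsilon$, the Fox derivatives of the relator become $1-\varepsilon(b_i)$ and $\varepsilon(a_i)-1$ in the first case, and $1+\varepsilon(a_i)$ in the second. So there is exactly one $\varepsilon$ for which they all vanish. Call it $w$.

**Lemma 5.** *Suppose that either $A\le\Gamma$ is free of finite rank, or $A=\Gamma=G$ and $\varepsilon\ne w$. Let $X\subseteq A$ be finite. If every map $X\to\mathbb Q_\varepsilon$ extends to a cocycle $A\to\mathbb Q_\varepsilon$, then $W_A(X)=(\ell^2)^X$.*

The proof uses Lück's determinant argument [L1].

*Proof.* Let $T$ be the $k\times d$ matrix of Fox derivatives, with respect to a basis of $A$ or the standard generators of $G$. It has one row for each $x\in X$ and, if $A=G$, a last row for the relator. The hypotheses give $\operatorname{rank}\varepsilon(T)=k$.

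It suffices to show that $T:(\ell^2)^d\to(\ell^2)^k$ has dense image. This is clear if $A$ is free. If $A=G$, the cocycles form the kernel of the last row, which has dimension at least $d-1$. Those vanishing on $X$ form $\ker T$, which has dimension $d-k$ when $T$ has dense image. Then $\dim W_A(X)\ge k-1=|X|$, as required.

Conjugating $T$ by multiplication by the function $\varepsilon$ replaces each group element $g$ in $T$ by $\varepsilon(g)g$. So, in proving density, we may assume $\varepsilon=1$. Choose a prime $p$ such that $\varepsilon(T)$ has rank $k$ modulo $p$.

For a finite $p$-group quotient $Q$ of $\Gamma$, let $T_Q$ be the $k|Q|\times d|Q|$ integer matrix of $T$ in the regular representation of $Q$. The augmentation ideal of $\mathbb F_pQ$ is nilpotent, so $T_Q$ is surjective modulo $p$ by Nakayama's lemma. Hence $T_QT_Q^*$ is a positive definite integer matrix, and $\det(T_QT_Q^*)\ge1$.

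Let $\lambda$ exceed the square of the sum of the absolute values of all coefficients in $T$, and put $S=I-\lambda^{-1}TT^*$. Both $S$ and $S_Q$ are positive contractions, and
$$\sum_{m\ge1}\frac{\operatorname{tr}S_Q^m}{m}=-\log\det(I-S_Q)\le k|Q|\log\lambda .$$
Given $M$, choose $Q$ so that every nontrivial group element occurring in $S,S^2,\dots,S^M$ survives in $Q$. For $m\le M$ we then have
$$\frac{\operatorname{tr}S_Q^m}{|Q|}=\sum_i\langle S^me_i,e_i\rangle\ge\dim\ker T^*,$$
because $S^m$ is positive and is the identity on $\ker T^*$. Therefore
$$\Big(1+\frac12+\dots+\frac1M\Big)\dim\ker T^*\le k\log\lambda$$
for every $M$. So $\ker T^*=0$, and $T$ has dense image. ∎

## 4. Fixed subgroups

**Proposition 6.** *If $F\le\Gamma$ is free of finite rank and $\phi\in\operatorname{Aut}F$, then $\operatorname{Fix}\phi\preceq F$.*

*Proof.* Let $P\le F$ be the subgroup of elements with finite $\phi$-orbit.

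*Step 1: $P\preceq F$.* Let $X\subseteq P$ be finite and let $c$ be a cocycle on $F$. Define cocycles $c_m$ on $F$ by
$$c_m(a)(g)=c\big(\phi^{m!}a\big)\big(\phi^{m!}g\big)\quad\text{for }g\in F,\qquad c_m(a)(g)=0\quad\text{for }g\notin F.$$
For $x\in X$ and large $m$ we have $\phi^{m!}x=x$. Then $c_m(x)(g)=c(x)(\phi^{m!}g)$ on $F$, and $\|c_m(x)\|\le\|c(x)\|$.

If $g\in P$, then $c_m(x)(g)$ eventually equals $c(x)(g)$. If $g\in F\setminus P$, the points $\phi^{m!}g$ are distinct, so $c_m(x)(g)\to0$. Hence $c_m|_X\to\mathbf 1_Pc|_X$ weakly. Closed subspaces are weakly closed, so $\mathbf 1_PW_F(X)\subseteq W_F(X)$. Lemma 4(1) gives $P\preceq F$.

By (c), $P$ has finite rank, so $\phi|_P$ has finite order. It remains to treat automorphisms of finite order.

*Step 2: if $\psi\in\operatorname{Aut}P$ has prime order $p$, then $H=\operatorname{Fix}\psi\preceq P$.* Apply Lemma 3 to $H\le P$, and put
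$$V_y=U_y\cap\psi U_y\cap\dots\cap\psi^{p-1}U_y .$$
This set is almost invariant and $\psi$-invariant, and $V_y\cap H=U_y\cap H$. By the cocycle identity,
$$\theta_y(a)=\sum_{g\in P}c_{V_y}(a)(g)$$
defines a homomorphism $P\to\mathbb Z$.

For $x\in Y$, the function $c_{V_y}(x)$ is constant on $\psi$-orbits, and the orbits outside $H$ have size $p$. Thus
$$\theta_y(x)\equiv\sum_{g\in H}c_{U_y}(x)(g)=\delta_{xy}\pmod p .$$
So for finite $X\subseteq Y$, the matrix $(\theta_y(x))_{x,y\in X}$ is invertible over $\mathbb Q$. Every map $X\to\mathbb Q$ therefore extends to a homomorphism $P\to\mathbb Q$. Lemma 5 with $\varepsilon=1$, together with (b), gives $H\preceq P$.

*Step 3.* Suppose $\phi|_P$ has order $m>1$. Take a prime $p\mid m$ and apply Step 2 to $\psi=(\phi|_P)^{m/p}$. The resulting subgroup $H\preceq P$ has finite rank by (c), is $\phi$-invariant, and contains $\operatorname{Fix}\phi$. The order of $\phi|_H$ is less than $m$. Step 2 used only that $P$ is free of finite rank, so we may repeat with $H$ in place of $P$ until the order is $1$. Transitivity gives $\operatorname{Fix}\phi\preceq F$. ∎

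Steps 2 and 3 replace an appeal to the Dyer–Scott theorem [DS] on automorphisms of finite order.

To pass to endomorphisms we use the stable image of Imrich and Turner [IT, Tu], with Takahasi's chain argument [Ta]. The independence of retracts is due to [AJ]. We include the proofs.

**Proposition 7.** *If $\phi$ is an endomorphism of $\Gamma$ with free image, then $\operatorname{Fix}\phi\preceq\Gamma$.*

*Proof.* Put $F_j=\phi^j(\Gamma)$ for $j\ge1$, and $R=\bigcap_jF_j$. Then $\operatorname{Fix}\phi\le R$. The ranks of the free groups $F_j$ are nonincreasing, so they eventually equal some $r$. Free groups of finite rank are Hopfian, so $\phi:F_j\to F_{j+1}$ is bijective for large $j$. Hence $\phi|_R$ is an automorphism of $R$.

We show that $R$ is a retract of $\Gamma$. Let $\mathcal T$ be the Cayley tree of $F_1$. Any finite connected subgraph of $R\backslash\mathcal T$ containing the base vertex embeds in $F_j\backslash\mathcal T$ for large $j$, because distinct cosets of $R$ eventually lie in distinct cosets of $F_j$. Its fundamental group is then a free factor of $F_j$, of rank at most $r$. Consequently $R$ has finite rank and is carried by one such subgraph. So $R$ is a free factor of some $F_j$. If $\pi:F_j\to R$ is a retraction, then
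$$\rho=(\phi|_R)^{-j}\circ\pi\circ\phi^j$$
is a retraction of $\Gamma$ onto $R$.

Next, $R\preceq\Gamma$. This is trivial if $R=1$. Otherwise at least two homomorphisms $\varepsilon:\Gamma\to\{\pm1\}$ factor through $\rho$. Choose one, different from $w$ if $\Gamma=G$. Any map from a basis of $R$ to $\mathbb Q_\varepsilon$ extends to a cocycle on $R$, and composing with $\rho$ extends it to $\Gamma$. Lemma 5 and (b) give $R\preceq\Gamma$.

Finally, $\operatorname{Fix}\phi\preceq R$ by Proposition 6. ∎

**Proof of the Theorem.** If $\mathcal B=\{\mathrm{id}\}$, the rank is $n$. Any other nonempty family of automorphisms is covered by Proposition 2. By Lemma 1, it remains to prove (2).

Let $\beta\in\mathcal B$ be nonsurjective, and put $H=\operatorname{Fix}\mathcal B$. Then $H\le\beta(G)$, and $\beta(G)$ is free of rank at most $n/2$. If $n=3$, then $H$ is cyclic and we are done. Suppose $n\ge4$ and take $\Gamma=G$. We have
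$$H=\operatorname{Fix}\beta\ \cap\bigcap_{\gamma\in\mathcal B}\operatorname{Fix}(\gamma\circ\beta).$$
Each endomorphism on the right has image of rank at most $n/2$, so its image is free by Lemma 1. Proposition 7 and Lemma 4(2) give $H\preceq G$. By (a), $H\preceq\beta(G)$, and by (c),
$$\operatorname{rk}H\le\operatorname{rk}\beta(G)\le n/2 .\qquad∎$$

## 5. Inertia

This section is not needed for the Theorem. It shows that the same argument recovers the stronger result of [AJ].

**Corollary.** *In a finitely generated free group, or in $G$, the fixed subgroup $H$ of any family of endomorphisms is inert.*

*Proof.* Let $K$ be a finitely generated subgroup and put $L=H\cap K$. We may assume that the family is nonempty and that $L$ is not cyclic.

Suppose first that the family consists of automorphisms of $G$. We may assume $H\neq G$, so $L$ is free. Since $C_L\subseteq C_H\cap C_K$, the proof of Proposition 2 shows that $L\backslash C_L$ embeds in $K\backslash C_K$. The latter has area at most $2\pi(\operatorname{rk}K-1)$, so $\operatorname{rk}L\le\operatorname{rk}K$.

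In the remaining cases the ambient group is one of the groups $\Gamma$, since $n=3$ would make $H$ cyclic. The subgroup $H$ is free, and $H\preceq\Gamma$ by Proposition 7 and Lemma 4(2), as above. Apply Lemma 3 to $L\le H$. For finite $X\subseteq Y$ and $y\in X$,
$$c_{U_y}|_X\in W_H(X)=W_\Gamma(X)\subseteq W_K(X).$$
The values of $c_{U_y}$ are supported in $H$, so $W_K(X)$ contains $\mathbf 1_Kc_{U_y}|_X=\mathbf 1_Lc_{U_y}|_X=e_y$. Hence $L\preceq K$ by (b), and (c) gives $\operatorname{rk}L\le\operatorname{rk}K$. ∎
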